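\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Birth and decay of all resonances in the driven van der Pol oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $p:q$ resonance of the driven van der Pol oscillator is born with positive width,
for all but finitely many values of the damping. For small damping we find the width and the decay
threshold of all resonances other than $1:1$, $1:3$ and $3:1$. Among the odd subharmonics, exactly one,
$1:7$, is narrower than its order suggests.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}
\frac{d^{2}z}{d\tau^{2}}-\mu(1-z^{2})\frac{dz}{d\tau}+z=F\cos(\Omega\tau),\qquad \mu>0. \label{vdP}
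\end{equation}
A $p:q$ resonance is a periodic response that makes $p$ oscillations during $q$ periods of the forcing.

Such responses have been observed in circuits since \cite{vdPM}. Averaging describes the lowest resonances
and the quenching of self-oscillations by strong forcing \cite{HR,NM}. Devil's staircases of resonances were
found numerically in \cite{PL,MPL}. For large $\mu$, the half-return map and the invariant torus were studied in
\cite{GHW,SW}. Recently, Kyzio\l\ and Okni\'nski \cite{KO} used isolated points and vertical tangencies of
first-order amplitude profiles to predict the birth and width of the $1:1$ and $1:3$ resonances, and the decay of
the latter.

For general $p:q$, Bartuccelli, Deane, Gentile and Schilder \cite{BDG,BDGS} obtained convergent series for the
width in a driven Li\'enard oscillator. These series give upper bounds, but do not show that the width is nonzero.
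The difficulty is real. All resonances are present in the standard circle map \cite{Ban}, whereas
the overdamped Josephson equation locks only at integer rotation numbers; see \cite{GR}.
We know of no proof that Eq.~(\ref{vdP}) has resonances of all orders.

We give such a proof, and extend the picture of birth, growth and decay in \cite{KO} to arbitrary $p:q$.
The main step is to continue the amplitude profile analytically in $\mu$ to the relaxation limit. There a resonance of
zero width is ruled out by a logarithmic singularity at $F=1$.

\section{Nonlinear resonances via Lyapunov--Schmidt method}
\label{LS}

Let $\alpha=p/q>0$ be in lowest terms and $\beta=1/\alpha$. Put $(P,Q)=(p,q)$ if $p+q$ is even,
$(P,Q)=(2p,2q)$ otherwise, and $M=\frac12(P+Q)-1$. With $\nu=\alpha\Omega$ and $t=\nu\tau+\mathrm{const}$, we look for
$2\pi p$-periodic solutions of
\begin{equation}
\nu^{2}z''+z=\mu\nu\left(z-\tfrac13z^{3}\right)'+F\cos(\beta t+\psi). \label{eq}
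\end{equation}
We write $[z]_k$ for the coefficient of $e^{ikt}$, and fix the time origin by requiring $a=[z]_1>0$.

For $F=0$ there is a unique limit cycle $z_0$, of frequency $\nu=\omega(\mu)$, and it is hyperbolic and attracting
\cite{Chi}. It satisfies $z_0(t+\pi)=-z_0(t)$, and $z_0'$ changes sign twice per period, so $[z_0]_1\neq0$.
The multiplier $1$ is simple, and the condition on $[z]_1$ removes time shifts. Hence the linearization of (\ref{eq})
in $(z,\nu)$ is invertible. For small $F$ we obtain a locally unique solution, with
\begin{equation}
\nu=N(\mu,F,\psi)=\sum_{k\ge0}N_k(\mu,\psi)F^k, \label{N}
\end{equation}
analytic in $\mu>0$, $F\cos\psi$ and $F\sin\psi$; compare \cite{BDG}. The closed curve
$\psi\mapsto(\Omega,A)=(\beta N,2a)$ is the exact amplitude profile, which shrinks to an isolated point at $F=0$.
The \emph{width} of the resonance is the distance between its extreme vertical tangencies,
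\begin{equation}
\Delta_\alpha(\mu,F)=\beta\left(\max_\psi N-\min_\psi N\right).
\end{equation}
The symmetry $z(t)\mapsto-z(t+\pi)$ replaces $\psi$ by $\psi+\pi(p+q)/p$. So $N_k$ is a trigonometric polynomial in
$\psi$ of degree at most $k$ and period $2\pi/P$, and it is constant if $k<P$.

Now let $\mu$ be small, $\nu$ close to $1$, and $\alpha\ne1$. Put
\[
b=\frac{Fe^{i\psi}}{2(1-\beta^2)},\qquad b_0=|b|,\qquad F_\alpha=\sqrt2\,|\beta^2-1|,\qquad
a_0=\sqrt{1-2b_0^2}.
\]
Thus $a_0^2=1-F^2/F_\alpha^2$. The operator $\nu^2\partial_t^2+1$ is invertible on functions without the harmonics
$e^{\pm it}$. For bounded complex $a$ and $b$, a contraction in $H^1$ gives this part of $z$ as an analytic function of
$a,\bar a,b,\bar b,\nu,\mu$. One equation remains:
\begin{equation}
(1-\nu^2)\,a=i\mu\nu\,\Gamma,\qquad \Gamma=\left[z-\tfrac13z^3\right]_1=\sum_{j\geq0}\mu^j\Gamma_j. \label{bif}
\end{equation}
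Here $\Gamma_j$ is a polynomial in $a,\bar a,b,\bar b$ whose terms have odd degree at most $2j+3$. At $\nu=1$,
\begin{equation}
\Gamma_0=a\left(1-|a|^2-2|b|^2\right), \label{G0}
\end{equation}
with an extra term $-\bar a^2b$ if $\alpha=\frac13$, and $-\frac13b^3$ if $\alpha=3$. We call a resonance \emph{weak} if
$\alpha\notin\{1,\frac13,3\}$, that is, if $M\ge2$.

For $a>0$ and $\nu=1+\mu\sigma$, Eq.~(\ref{bif}) becomes
\begin{equation}
\operatorname{Re}\Gamma=0,\qquad \sigma(2+\mu\sigma)\,a-\nu\operatorname{Im}\Gamma=0. \label{sys}
\end{equation}
Suppose that $\alpha$ is weak and $F<F_\alpha$, or that $\alpha\in\{\frac13,3\}$ and $F=0$. At $\mu=0$, system (\ref{sys})
has the solution $(a,\sigma)=(a_0,0)$, with Jacobian $\operatorname{diag}(-2a_0^2,2a_0)$.
Therefore each $N_k$ is analytic at $\mu=0$. For weak $\alpha$, the function $N$ extends analytically to a neighbourhood of
$\{\mu=0,\ 0\le F<F_\alpha\}$.
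For $\alpha=1$ we take $b=0$, add $\frac12Fe^{i\psi}$ to the right side of (\ref{bif}), and use $F/\mu$ as the parameter.
Then $\mu^kN_k$ is analytic at $\mu=0$.

Finally, let $g(\lambda)=\lambda/(1-\lambda^2)$. Define the coefficients of $u=\sum u_{kl}X^kY^l$, with $k+l$ odd, by
$u_{10}=u_{01}=1$ and
\begin{equation}
u_{kl}=g(l\beta-k)\,(u^3)_{kl},\qquad C_\alpha=(u^3)_{Q-1,P}. \label{C}
\end{equation}
The recursion is used for $k+l\ge3$, $k\le Q-1$, $l\le P$, $(k,l)\ne(Q-1,P)$. In this range $l\beta-k\neq\pm1$, so
$C_\alpha$ is a well-defined rational number.

\section{Critical points of the amplitude profiles}

Let $E_\alpha$ be the set of $\mu>0$ for which $\Delta_\alpha(\mu,F)=0$ for all small $F$.

\begin{theorem}[birth]\label{T1}
For every positive rational $\alpha$, the set $E_\alpha$ is finite. If $\mu\notin E_\alpha$, there are $c>0$ and an integer
$k\ge P$ such that $\Delta_\alpha=cF^k(1+O(F))$ as $F\to0$.
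\end{theorem}

\begin{theorem}[growth and decay]\label{T2}
Let $\alpha$ be weak.
\begin{enumerate}
\item[(a)] As $\mu\to0$, uniformly for $F$ in compact subsets of $[0,F_\alpha)$,
\begin{equation}
\Delta_\alpha=\beta\,3^{-M}|C_\alpha|\,a_0^{Q-2}\,b_0^{P}\,\mu^{M}+O(\mu^{M+1}). \label{width}
\end{equation}
\item[(b)] Whether or not $C_\alpha$ vanishes, there is an integer $m\ge M$ such that
$\Delta_\alpha=c(F)\mu^m+O(\mu^{m+1})$, with $c(F)>0$ for all but finitely many $F\in(0,F_\alpha)$.
\item[(c)] If $F>F_\alpha$, and $\mu$ and $|\Omega-\beta|$ are small enough, Eq.~(\ref{vdP}) has exactly one solution of period
$2\pi q/\Omega$. It has the period of the forcing, and tends to the linear response as $\mu\to0$, $\Omega\to\beta$.
\end{enumerate}
\end{theorem}

The value $F_\alpha$ is the classical quenching threshold \cite{NM}. Theorem~\ref{T2} shows that every weak resonance
survives up to it. The next lemma shows that these resonances can be observed.

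\begin{lemma}
In the setting of Theorem~\ref{T1} or Theorem~\ref{T2}(a), let $\Delta_\alpha>0$. For all but finitely many $\Omega$ in the range of
$\beta N$, one of the resonant solutions is asymptotically stable.
\end{lemma}

\begin{proof}
Let $\Pi_\nu$ be the time-$2\pi p$ map of (\ref{eq}) with $\psi=0$. Shifting time, we obtain a regular curve $\xi(\psi)$ of fixed points
of $\Pi_{N(\psi)}$. By the invertibility found in Section~\ref{LS}, the $2\times3$ matrix
$(D\Pi-I\,|\,\partial_\nu\Pi)$ has rank two. Its kernel is spanned by $(\partial_\psi\xi,\partial_\psi N)$. By Cramer's rule,
$\det(D\Pi-I)$ equals $\partial_\psi N$ times a continuous nonvanishing function.

Moreover, $\operatorname{tr}D\Pi>0$ and $0<\det D\Pi<1$. For small $F$ this is inherited from the limit cycle. For small $\mu$ it
holds because $D\Pi$ is close to $I$ and the mean of $z^2$ tends to $2-2b_0^2>1$. So a solution is asymptotically stable
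if $\det(D\Pi-I)>0$. The analytic function $N$ has finitely many critical values, and it takes each other value in its range
with both signs of $\partial_\psi N$.
\end{proof}

\subsection{The case of large damping}

Put $\varepsilon=\mu^{-2}$, $W=\mu\Omega$, $x=z$ and $f(x)=\frac13x^3-x$. In the time $s=\tau/\mu$, Eq.~(\ref{vdP}) reads
\begin{equation}
\varepsilon\dot x=y-f(x),\qquad \dot y=-x+F\cos\theta,\qquad\dot\theta=W. \label{sf}
\end{equation}
It has the symmetry $(x,y,\theta)\mapsto(-x,-y,\theta+\pi)$. For $\varepsilon=0$ and $1\le x\le2$ we get
\begin{equation}
\frac{d\theta}{dx}=-W\frac{x^2-1}{x-F\cos\theta}. \label{red}
\end{equation}
Let $\phi_{x_1\to x_2}$ be the solution map of (\ref{red}). The half-return map of \cite{GHW} is $h=\pi+\phi_{2\to1}$.
We also use its conjugate $\tilde h=\phi_{2\to3/2}\circ h\circ\phi_{2\to3/2}^{-1}$. At $F=0$ both equal $\theta+\pi+WT_0$, where
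$T_0=\frac32-\ln2$. A $p:q$ resonance corresponds to
\begin{equation}
h^{2p}(\theta)=\theta+2\pi(p+q), \label{res}
\end{equation}
which at $F=0$ means $W=W_0=\pi q/(pT_0)$.

For $0\le F<1$, the map $h$ is analytic, with $\partial_\theta h>0$ and $\partial_Wh>0$. The fraction in (\ref{red}) lies between $x-1$
and $x+1$, so
\begin{equation}
\tfrac12W\le h(\theta)-\theta-\pi\le\tfrac52W. \label{bounds}
\end{equation}
Thus (\ref{res}) has a unique positive root $W(\theta,F)$, analytic for $0\le F<1$.

\begin{lemma}\label{L2}
There are arbitrarily small $F>0$ for which $W(\theta,F)$ depends on $\theta$.
\end{lemma}

\begin{proof}
Otherwise, by analyticity, $W$ is independent of $\theta$ for all $F<1$. By (\ref{bounds}), $W$ has a positive finite limit along some
sequence $F\to1$. Equation~(\ref{red}) is regular for $x>1$ and its right side is bounded by $3W$, so the maps $h$ converge
uniformly. From now on $F=1$, and (\ref{res}) holds for all $\theta$.

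Then $h$ is an orientation-preserving circle homeomorphism of finite order, so all points have the same minimal period $n$.
Let $\theta_*$ be the unique point with $h(\theta_*)=\pi$ modulo $2\pi$. Every other solution of (\ref{red}) reaches $x=1$ at a point
where $x-\cos\theta>0$. Hence $h$ is a local analytic diffeomorphism away from $\theta_*$. The points
$h(\theta_*),\dots,h^{n-1}(\theta_*)$ differ from $\theta_*$, and $h$ is the inverse of $h^{n-1}$. So $h$ is a local analytic diffeomorphism at
$\theta_*$ too. In particular,
\[
J(\delta)=\ln h'\left(h^{-1}(\pi+\delta)\right)
\]
is Lipschitz near $\delta=0$. We show that this is false.

Put $\xi=x-1$, $d=\xi+1-\cos\theta$ and $w(\xi,\theta)=\xi(2+\xi)\sin\theta/d^2$. For small $\delta>0$, let $\theta_\pm(\xi)$ solve
(\ref{red}) with $\theta_\pm(0)=\pm\delta$. The variational equation gives
\begin{equation}
J(-\delta)-J(\delta)=W\int_0^1\left(w(\xi,\theta_+)-w(\xi,\theta_-)\right)d\xi. \label{J}
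\end{equation}
We have $-3W\le d\theta_\pm/d\xi\le0$. Also $d\ge\xi$, $d^2\ge4\xi(1-\cos\theta)$ and $\sin^2\theta\le2(1-\cos\theta)$, so
$|w|\le3/\sqrt{2\xi}$. This bound is integrable, and $Ww$ is the $\theta$-derivative of the right side of (\ref{red}). Hence
\[
c_1\delta\le\theta_+-\theta_-\le c_2\delta\qquad(0\le\xi\le1)
\]
with constants $c_1,c_2>0$. Fix a small $\xi_0>0$ and split the integral into three parts.

For $\xi\le\delta$ we have $w(\xi,\theta_-)\le0$. Also $\sin\theta_+\ge-3W\xi$, so $w(\xi,\theta_+)\ge-9W$. This part is at least $-9W\delta$.

For $\delta\le\xi\le\xi_0$ and $\theta_-\le\theta\le\theta_+$ we have $|\theta|\le(1+3W)\xi$. Therefore
\[
\partial_\theta w=\xi(2+\xi)\left(\frac{\cos\theta}{d^2}-\frac{2\sin^2\theta}{d^3}\right)=\frac2\xi+O(1)\ge\frac1\xi .
\]
This part is at least $c_1\delta\ln(\xi_0/\delta)$.

For $\xi\ge\xi_0$ the derivative $\partial_\theta w$ is bounded, and this part is $O(\delta)$.

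So (\ref{J}), divided by $\delta$, tends to infinity as $\delta\to0$, a contradiction.
\end{proof}

To pass to $\varepsilon>0$ we need convergence of Taylor coefficients in $F$. We get it from convergence in a complex domain.
On the section $x=\frac32$ use the coordinates $\theta$ and $U=-\dot x$. Let $H_\varepsilon$ follow (\ref{sf}) for half a relaxation cycle, through the
jump and up to $x=-\frac32$, and then apply the symmetry.

\begin{lemma}\label{L3}
There is $\delta>0$ such that, for small $\varepsilon$, the map $H_\varepsilon$ is holomorphic in the domain
\[
|\operatorname{Im}\theta|,\ |F|,\ |W-W_0|<\delta,\qquad \left|U-\tfrac65\right|<\tfrac3{10}.
\]
As $\varepsilon\to0$, it converges there uniformly to
$H_0(\theta,U)=\bigl(\tilde h(\theta),\ \frac45(\frac32-F\cos\tilde h(\theta))\bigr)$.
\end{lemma}

\begin{proof}
\emph{Step 1: from $x=\frac32$ to $x=\frac12$.} We keep $x$ real, and a prime denotes $-d/dx$. With $G=x-F\cos\theta$,
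\begin{equation}
\varepsilon U'=G/U-(x^2-1),\qquad\theta'=W/U,\qquad y=f(x)-\varepsilon U. \label{U}
\end{equation}
Let $U_0$ be the solution with $F=0$ and $U_0(\frac32)=\frac65$, and put $k=(x^2-1)U_0/x$. Then $\varepsilon U_0'=x(1-k)/U_0$.
Initially $k=1$, and whenever $k=1$ we have $U_0'=0$ and $k'<0$. Hence $k\le1$ and $U_0\ge\frac65$ throughout.

Write $U=U_0(1+r)$ and $\gamma=-F\cos\theta/x$. Then
\[
\frac{\varepsilon U_0^2}{x}\,r'=-(2-k)\,r+\frac{\gamma+r^2}{1+r}.
\]
If $|\gamma|<\frac18$, this field points inward on the circle $|r|=\frac14$. While $|r|\le\frac14$ we have $|\theta'|\le2|W|$, so
$\operatorname{Im}\theta$ stays bounded and $|\gamma|<\frac18$ for small $\delta$. The solution therefore exists on the whole interval,
with $|r|<\frac14$, and is holomorphic in the data.

By (\ref{U}), the functions $\varepsilon U$ and $\theta$ are Lipschitz in $x$, uniformly in $\varepsilon$. For $x>1$ we have $U_0\le x/(x^2-1)$, so
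$\varepsilon U\to0$ uniformly on $[1,\frac32]$. Now $\theta'=W(x^2-1+\varepsilon U')/G$, where $1/G$ and $G'$ are bounded.
Integration by parts shows that the integral of $\varepsilon U'/G$ tends to zero. By Gronwall's inequality, $\theta$ converges on
$[1,\frac32]$ to the solution of (\ref{red}).

For $x<1$ we have $\varepsilon U_0'\ge1-x^2$, so $\int_{1/2}^1dx/U_0\to0$. Since $y'=-G/U$, both $\theta$ and $y$ change by $o(1)$ on this
interval. Thus at $x=\frac12$ we have $y\to f(1)=-\frac23$, and $\theta$ tends to the image of its initial value under $\phi_{3/2\to1}$.

\emph{Step 2: from $x=\frac12$ to $x=-\frac32$.} Integrate (\ref{sf}) along the ray $s=\kappa s_1$, $0\le s_1\le1$, where $\kappa$ is complex
and close to $\kappa_0=\int_{3/2}^2(x-1/x)\,dx$. We apply Tikhonov's theorem \cite{Tik} to the real and imaginary parts.
It states the following. Suppose that the root of the fast equation is exponentially stable along the reduced solution, and attracts
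the initial point. Then the solution stays bounded and converges to the reduced one, uniformly on $[\frac12,1]$
and for data in compact sets.

At $y=-\frac23$ the fast field is $-\frac\kappa3(x-1)^2(x+2)$. For $\kappa$ near $\kappa_0$ it carries $x=\frac12$ to the stable root $-2$.
The reduced solution stays close to $[-2,-\frac32]$, where $df/dx\ge\frac54$. So the theorem applies.

The velocity $V=(y-f(x))/\varepsilon$ is $O(1/\varepsilon)$ and satisfies
\[
\varepsilon\,dV/ds_1=-\kappa\left((x^2-1)V+x-F\cos\theta\right).
\]
On $[\frac12,1]$, the real part of $\kappa(x^2-1)$ has a positive lower bound. Hence $V+(x-F\cos\theta)/(x^2-1)\to0$ at $s_1=1$.

The limit of $x$ at $s_1=1$ equals $-\frac32$ for $F=0$ and $\kappa=\kappa_0$, and has nonzero $\kappa$-derivative there. After decreasing $\delta$,
Rouch\'e's theorem gives a unique nearby root $\kappa$ of $x|_{s_1=1}=-\frac32$. This root is holomorphic in the data, is real for real data, and
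converges as $\varepsilon\to0$. Applying the symmetry gives the stated limit.
\end{proof}

\subsection{The case of arbitrary damping}

\begin{proof}[Proof of Theorem~\ref{T1}]
Consider the equation
\[
H_\varepsilon^{2p}(\theta,U)=(\theta+2\pi(p+q),U)
\]
for the unknowns $(U,W)$. At $\varepsilon=F=0$ it reads $2pWT_0=2\pi q$, $U=\frac65$, which is nondegenerate. By Lemma~\ref{L3}, for small
$\varepsilon$ it has a solution with $W=W_\varepsilon(\theta,F)$. This function is holomorphic in a disc of $F$ independent of $\varepsilon$ and of real
$\theta$, and it converges uniformly as $\varepsilon\to0$.

The limit solves (\ref{res}) with $\tilde h$ in place of $h$. By Lemma~\ref{L2} and conjugacy, one of its Taylor coefficients in $F$
depends on $\theta$. By Cauchy's formula, the same coefficient of $W_\varepsilon$ depends on $\theta$ for all small $\varepsilon$.

Fix such an $\varepsilon$. As $F\to0$, the periodic solutions just constructed tend to the limit cycle, traversed $p$ times. By local
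uniqueness they are those of Section~\ref{LS}, so $W_\varepsilon(\theta,F)/\mu$ lies in the range of $\beta N$. Hence $\Delta_\alpha>0$ for small
$F>0$, and $E_\alpha$ is bounded.

Choose $\mu_1\notin E_\alpha$. For some $k$, the function $N_k(\mu_1,\cdot)$ has a nonzero Fourier coefficient of nonzero index.
Multiplied by $\mu^k$, this coefficient is analytic on $[0,\infty)$ by Section~\ref{LS}. It vanishes on the bounded set $E_\alpha$, which is therefore
finite. For $\mu\notin E_\alpha$, the first term of (\ref{N}) that depends on $\psi$ gives the stated asymptotics.
\end{proof}

So all resonances are born, except possibly for countably many $\mu$. They also coexist at a single value of $F$.

\begin{corollary}[devil's staircase]\label{Cor}
Let $\mu$ lie outside the countable set $\bigcup_\alpha E_\alpha$, and let $I\subset(0,\infty)$ be a compact interval. There is $F_0>0$ such that
the following holds for all but countably many $F\in(0,F_0)$. Every rational rotation number that occurs on the attracting torus
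for some $\Omega\in I$ occurs on an interval of frequencies of positive length.
\end{corollary}

\begin{proof}
Take a compact interval $I'\subset(0,\infty)$ with $I$ in its interior. Let $\mathcal R(\theta,z)$ be the analytic return map to the section $dz/d\tau=0$,
$z>0$, where $\theta$ is the forcing phase. For $\Omega\in I'$ and $0\le F<F_0$, it has an attracting invariant circle that is $C^1$ jointly with the
parameters \cite{Fen}. The induced circle map $\chi$ tends to $\theta+2\pi\Omega/\omega$ in $C^1(\theta,\Omega)$ as $F\to0$.

Choose $F_0$ so small that $\partial_\theta\chi>0$, $\partial_\Omega\chi>0$, and the normal direction contracts at each return.
Decreasing $F_0$ independently of $\beta$, we may also assume the following. For each rotation number $\beta=q/p$ that occurs in $I$,
the equation $\chi^p(\theta)=\theta+2\pi q$ has a unique root $\Omega(\theta,F)\in I'$ for all $\theta$ and $F<F_0$.
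The plateau of $\beta$ is the range of $\Omega(\cdot,F)$.

This root is analytic. Indeed, consider $\mathcal R^p(\theta,z)=(\theta+2\pi q,z)$ as an equation for $(z,\Omega)$, and measure $z$ from the invariant circle.
The Jacobian is then triangular. Its diagonal entries are $\partial_\Omega\chi^p>0$ and $\lambda-1<0$, where $\lambda$ is the normal multiplier.

The solutions of Section~\ref{LS} lie on the torus, so Theorem~\ref{T1} gives $\theta_1,\theta_2$ with $\Omega(\theta_1,F)\not\equiv\Omega(\theta_2,F)$. Equality then holds
for at most countably many $F$. Take the union over $\beta$.
\end{proof}

\subsection{The case of small damping}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) A monomial $a^{k}\bar a^{k'}b^{l}\bar b^{l'}$ occurs in $\Gamma$ only if $k-k'+\beta(l-l')=1$. It depends on $\psi$ only if $l\ne l'$.
Since its degree is odd, we then have $l-l'=jP$ and $k-k'=1-jQ$ for an integer $j\ne0$. The unique such monomial of least degree is
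$\bar a^{Q-1}b^P$, of degree $2M+1$. All the others have degree at least $2M+3$. Hence, for real $a$ and $\nu=1+\mu\sigma$,
\begin{equation}
\Gamma=\Gamma^\circ+\mu^{M-1}c_\alpha\,a^{Q-1}b^P+O(\mu^M), \label{split}
\end{equation}
where $\Gamma^\circ$ does not depend on $\psi$.

To find $c_\alpha$, set $\nu=1$. Let $z_{kl}$ be the coefficient of $\bar a^kb^l$ in $z$, at its lowest order $\mu^{(k+l-1)/2}$. Its frequency is
$\lambda=l\beta-k$, and (\ref{eq}) gives $(1-\lambda^2)z_{kl}=-\frac13i\mu\lambda\,(z^3)_{kl}$. Thus $z_{kl}=(-i\mu/3)^{(k+l-1)/2}u_{kl}$ and
\[
c_\alpha=-\tfrac13(-i/3)^{M-1}C_\alpha .
\]
Let $\sigma^\circ$ be obtained from (\ref{sys}) with $\Gamma^\circ$ in place of $\Gamma$. It is independent of $\psi$. The Jacobian is
$\operatorname{diag}(-2a_0^2,2a_0)+O(\mu)$ and $M\ge2$, so
\[
\sigma-\sigma^\circ=\tfrac12\mu^{M-1}a_0^{Q-2}\operatorname{Im}(c_\alpha b^P)+O(\mu^M).
\]
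Since $\Omega=\beta(1+\mu\sigma)$, this proves (\ref{width}).

(b) Expand $N=\sum_j n_j(F,\psi)\mu^j$. Solving (\ref{sys}) order by order shows that $n_j$ is a trigonometric polynomial in $\psi$, with
coefficients rational in $F$ and $a_0$. If no $n_j$ depended on $\psi$, all small $\mu$ would belong to $E_\alpha$, contrary to Theorem~\ref{T1}.
Let $n_m$ be the first that does, and put $c(F)=\beta(\max_\psi n_m-\min_\psi n_m)$. The zeros of $c$ are zeros of a nonzero algebraic function,
so there are finitely many.

(c) Fix $\psi$, and let $z$ be any $2\pi p$-periodic solution of (\ref{eq}). Put $\ell=F\cos(\beta t+\psi)/(1-\nu^2\beta^2)$ and $v=z-\ell$. Then
\[
\nu^2v''+v=\mu\nu\left(z-\tfrac13z^3\right)' ,
\]
so $v$ has mean zero. Multiplying by a periodic primitive of $v$ and integrating gives $\int(z-\frac13z^3)(z-\ell)\,dt=0$.
This bounds $z$ in $L^4$, and hence bounds $a=[z]_1$, uniformly in $\mu$.

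Off the harmonics $e^{\pm it}$, the operator $(\nu^2\partial_t^2+1)^{-1}\partial_t$ is a convolution with a bounded kernel. So the corresponding part of $v$ is
$O(\mu)$, first in $L^\infty$ and then in $H^1$. Every periodic solution therefore comes from a root $a$ of (\ref{bif}) in a fixed complex disc.

On this disc, $\Gamma$ is $C^1$-close to (\ref{G0}), and $1-2b_0^2<0$. Consequently
\[
\operatorname{Re}\left[(\Gamma(a_1)-\Gamma(a_2))\,\overline{(a_1-a_2)}\right]<0\qquad(a_1\ne a_2).
\]
For two roots of (\ref{bif}) this expression vanishes, so there is at most one root. The field $\Gamma+i(1-\nu^2)a/(\mu\nu)$ points inward on $|a|=1$,
so a root exists. By uniqueness, the solution has the period of the forcing. Finally, $\operatorname{Re}(\bar a\Gamma)=0$ and (\ref{G0}) give $a\to0$.
\end{proof}

The strong $1:3$ resonance decays differently. At $\mu=0$, the first equation of (\ref{sys}) reads $1-a^2-2b_0^2=-ab_0\cos\psi$. It has a solution with $a>0$ exactly when
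$F\le32/\sqrt7\approx12.09$, which exceeds $8\sqrt2$. This value is the small-damping limit of the isolated point that \cite{KO} locates at
$F\approx12.26$ for $\mu=0.2$.

\section{Explicit results}

Recursion (\ref{C}) gives $C_{1/2}=-\frac94$ and $C_{1/5}=-\frac98$. Hence, up to $O(\mu^3)$,
\[
\Delta_{1/2}=\frac{\mu^2F^2}{72}\left(1-\frac{F^2}{18}\right),\qquad
\Delta_{1/5}=\frac{5\mu^2F}{384}\left(1-\frac{F^2}{1152}\right)^{3/2}.
\]
For the resonances $p:1$ with $p$ odd, every argument of $g$ in (\ref{C}) lies in $(0,1)$, so $C_p>0$. For subharmonics the terms have
mixed signs, and they can cancel.

\begin{theorem}\label{T3}
Let $q\ge5$ be odd. If $q\ne7$, then $C_{1/q}<0$, so the width of the $1:q$ resonance has exact order $\mu^{(q-1)/2}$ for every
$F\in(0,F_{1/q})$. For $q=7$ we have $C_{1/7}=0$, and
\[
\Delta_{1/7}=c(F)\mu^4+O(\mu^5),\qquad c(F)=\tfrac{77}{442368}F+O(F^2).
\]
\end{theorem}

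\subsection{The case of resonances $1:q$}

Put $D=X\,d/dX$. In this subsection $u$ stands for the series $u(X,0)=X+\frac38X^3+\cdots$, continued to all orders by (\ref{C}).
It has positive odd coefficients and satisfies $(D^2-1)u=D(u^3)$. With $v=D^{-1}u$ this becomes
\begin{equation}
Du=u^3+v,\qquad Dv=u. \label{uv}
\end{equation}
Let $S=3u^2=\sum S_jX^j$. The terms of (\ref{C}) linear in $Y$ express $C_{1/q}$ as a sum over chains of odd integers
$q=\lambda_0>\lambda_1>\dots>\lambda_n=1$, with weights
\[
\prod_{i=1}^nS_{\lambda_{i-1}-\lambda_i}\prod_{i=1}^{n-1}g(\lambda_i).
\]
Reading the chains upward, we find that $C_{1/q}$ is the coefficient of $X^q$ in $K=S\zeta$. Here $\zeta=X+\cdots$ is the odd series that solves
$(1-D^2)\zeta=D(S\zeta)$.

The solution is $\zeta=u/\mathcal E$, where $\mathcal E=\exp(D^{-1}S)$. Indeed, (\ref{uv}) gives
\[
D\zeta=(v-2u^3)/\mathcal E,\qquad D^2\zeta=(u-9u^2v)/\mathcal E,\qquad D(S\zeta)=9u^2v/\mathcal E.
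\]
Thus $K=3u^3/\mathcal E$ and $DK=3Kv/u$. With $\rho=1-v/u$, we get
\begin{equation}
(D-3)K=-3\rho K. \label{K}
\end{equation}
It remains to find the signs of the coefficients of $\rho K$. Inequalities between series are meant coefficientwise.

By (\ref{uv}), $(D+2)\rho=uv+\rho^2$. So $\rho=\frac14X^2+\cdots$ has positive coefficients at all even orders, and $r=\rho/(1-\rho)$ satisfies
$r\ge\rho$ and $\rho r=r-\rho$. Define the even series $R$, without constant term, by
\[
D\rho=\rho\,(2+3\rho+R).
\]
Then $uv/\rho=4+2\rho+R$, $u^2=r(4+2\rho+R)$ and $Dr=r(2+5r+R+Rr)$. Taking the logarithmic derivative of $uv/\rho$ gives
\[
D(2\rho+R)=(4+2\rho+R)(7r-6\rho+Rr-R).
\]
Set $T=13r-12\rho-R$. Expanding, we obtain
\begin{align*}
(D+4)R&=(42\rho r-18\rho^2)+RT+R^2r,\\
(D+4)T&=(78r-72\rho)+(65r^2-42\rho r-18\rho^2)+R^2+Rr(T+12\rho).
\end{align*}
Each bracket involving only $r$ and $\rho$ is nonnegative, because $r\ge\rho\ge0$. None of $R,T,r,\rho$ has a constant term. Induction on the
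order therefore gives $R\ge0$ and $T\ge0$. The first equation then shows that $R=\frac3{16}X^4+\cdots$ has positive coefficients at all even
orders from the fourth on.

By (\ref{K}), $D(\rho K)=(5+R)\rho K$. Hence
\[
\rho K=\tfrac34X^5\exp(D^{-1}R)=\tfrac34X^5+\tfrac9{256}X^9+\cdots .
\]
The coefficient of $X^7$ is zero, and those of all other odd powers from $X^5$ on are positive. By (\ref{K}), $C_{1/7}=0$, and $C_{1/q}<0$ for all
other odd $q\ge5$.

\subsection{The case of resonance $1:7$}

Here $M=3$ and $C_{1/7}=0$, so $m\ge4$ in Theorem~\ref{T2}(b). We compute the term linear in $F$. Let $\Psi$ be the periodic solution of
the adjoint equation
\[
\omega^2\Psi''+\mu\omega(1-z_0^2)\Psi'+\Psi=0,
\]
and put $\Phi=\Psi'$ and $e=i\mu$. Only odd harmonics occur, and
\begin{equation}
(1-k^2\omega^2)[z_0]_k=e\omega k\left[z_0-\tfrac13z_0^3\right]_k,\qquad
(1-k^2\omega^2)[\Phi]_k=e\omega k\left[(z_0^2-1)\Phi\right]_k. \label{four}
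\end{equation}
The first relation yields the classical Lindstedt series \cite{AG}. It gives $\omega=1+O(e^2)$, $[z_0]_1=1+O(e^2)$ and
\[
[z_0]_3=\frac e8+\frac{3e^2}{64},\qquad[z_0]_5=\frac{5e^2}{192}+\frac{85e^3}{4608},\qquad[z_0]_7=\frac{7e^3}{1152}.
\]
Here and below each formula holds up to the next power of $e$. Also $[z_0]_{-k}$ is the conjugate of $[z_0]_k$. Therefore $[z_0^2]_0=2+O(e^2)$ and
\[
[z_0^2]_2=1+\frac e4,\quad[z_0^2]_4=\frac e4+\frac{7e^2}{48},\quad[z_0^2]_6=\frac{13e^2}{192}+\frac{35e^3}{576},\quad[z_0^2]_8=\frac{43e^3}{2304}.
\]
Normalize $\Phi$ by a complex factor so that $[\Phi]_1=1$. The second relation in (\ref{four}) gives $[\Phi]_k=O(e^{(|k|-1)/2})$,
$[\Phi]_{-1}=-1+O(e)$, and
\[
[\Phi]_3=-\frac{3e}8+\frac{9e^2}{64},\qquad[\Phi]_5=\frac{5e^2}{192}-\frac{145e^3}{4608}.
\]
Collecting the contributions of the harmonics $1,3,5,-1$ of $\Phi$, in this order, we get
\[
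\left[(z_0^2-1)\Phi\right]_7=\frac{13-18+5}{192}\,e^2+\frac{280-90-115-86}{4608}\,e^3=-\frac{11e^3}{4608}.
\]
So $[\Phi]_7=77e^4/221184$.

Differentiate (\ref{eq}) in $F$ at $F=0$, and pair the result with the real solution $\Psi=2\cos t+O(\mu)$. Denoting means by $\langle\cdot\rangle$, we obtain
\[
-(4+O(\mu))\,N_1=\langle\Psi\cos(7t+\psi)\rangle .
\]
The range of $7N_1$ thus has length $\frac12|[\Phi]_7|(1+O(\mu))=\frac{77}{442368}\mu^4+O(\mu^5)$. Hence $m=4$, and Theorem~\ref{T3} is proved.

\section{Summary}

We have studied exact amplitude profiles of Eq.~(\ref{vdP}) for all frequency ratios. The results are as follows.
\begin{enumerate}
\item Each $p:q$ resonance is born from an isolated point at $F=0$, with positive width and with stable solutions, for all but finitely
many $\mu$. Outside countable sets of $\mu$ and of small $F$, the staircase has a plateau at every rational.
\item In the limit of small damping, each weak resonance is present at all but finitely many $F$ below $\sqrt2\,|q^2/p^2-1|$, and absent above this value.
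Its width is given by (\ref{width}).
\item The coefficient in (\ref{width}) is nonzero for all odd superharmonics $p\ge5$, and for all odd subharmonics $q\geq5$ except $1:7$. The $1:7$ resonance
has width of order $\mu^4$ instead of $\mu^3$.
\end{enumerate}
We have not shown that the sets $E_\alpha$ are empty, or that $k=P$ in Theorem~\ref{T1} for every ratio. Theorem~\ref{T2} also does not resolve the
transition in the shrinking neighbourhood of $F=F_\alpha$.

\section{Computational details}

All coefficients are exact and follow from recursions (\ref{C}) and (\ref{four}). No numerical integration or computer algebra was used.

\end{document}
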